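\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\one{{\mathbf 1}}
\def\bc{{\mathbf c}}
\def\be{{\mathbf e}}
\def\cB{{\mathcal B}}
\def\cR{{\mathcal R}}

\begin{document}
\title{Quadratic assignment and threshold functions of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How large a share of the $n!$ solutions to a quadratic assignment problem can a deterministic polynomial-time algorithm be certain to match or beat? The known guarantees tend to 0 with $n$. We show that the share can be made at least $1-\varepsilon$, for every fixed $\varepsilon>0$. More generally, we construct a distribution on polynomially many permutations under which every permutation statistic of bounded degree has almost the same distribution function as under the uniform measure.
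\end{abstract}

\section{Introduction}\label{intro}

The domination ratio of an optimization algorithm compares its output with all the other feasible solutions. An algorithm has {\em domination ratio at least $q$} if, on every instance, its output is no worse than at least a proportion $q$ of the solutions. This measure goes back to Glover and Punnen \cite{GP97}. It is unchanged when the objective function is shifted or rescaled, and it remains meaningful for problems that admit no useful approximation ratio.

One of the most general such problems is the {\em quadratic assignment problem} (QAP): given rational numbers $w(i,i',j,j')$, find a permutation $\pi\in S_n$ that minimizes
\begin{equation}\label{qap}
f(\pi)=\sum_{i,i'=1}^n w(i,i',\pi(i),\pi(i')).
\end{equation}
Its special cases include weighted graph matching, minimum bisection, linear arrangement, feedback arc set and the travelling salesman problem (TSP).

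With random bits, a domination ratio close to 1 is easy to achieve with high probability: we keep the best of many random permutations. The question is what can be done deterministically. Constant ratios are known for Max Cut and for the TSP, but for the QAP all the guarantees that we know of tend to 0 as $n\to\infty$. In this paper we close this gap:
\begin{itemize}
\item For every $\varepsilon>0$, the QAP has a deterministic polynomial-time algorithm with domination ratio at least $1-\varepsilon$.
\end{itemize}
The algorithm evaluates $f$ on a list of permutations that does not depend on the instance. In fact such a list can do much more:
\begin{itemize}
\item For all $d$ and $\varepsilon$, there is an explicit weighted list of polynomially many permutations that reproduces, to within $\varepsilon$, the distribution function of every statistic of degree at most $d$.
\end{itemize}

We review earlier work in Section \ref{back}, and state our results in Section \ref{results}. Section \ref{tools} collects notation and tools, and Section \ref{arrays} contains two facts about functions of low degree. In Section \ref{trans} we use transpositions to describe the functions that have a good chance of being small. The list is constructed in Section \ref{dist}, and the proofs are completed in Section \ref{proofs}. Section \ref{conc} raises some questions.

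Throughout, a function $f:S_n\to\R$ has {\em degree at most $d$} if it is a linear combination of indicators of events $\{\pi(i_1)=j_1,\dots,\pi(i_r)=j_r\}$ with $r\le d$. Thus \eqref{qap} has degree at most 2. We write $\P$ and $\E$ for probability and expectation; permutations are uniformly random unless we say otherwise.

\subsection{Domination ratios and threshold functions}\label{back}

Glover and Punnen \cite{GP97} asked whether a polynomial-time algorithm for the TSP can have inverse polynomial domination ratio. Gutin and Yeo \cite{GY02} showed that it can (see \cite{KOP16} for earlier work of Rublineckii and Sarvanov). Alon, Gutin and Krivelevich \cite{AGK04} obtained a constant ratio for Max Cut, and asked for the same for the TSP. K\"uhn and Osthus \cite{KO13} answered this with ratio $1/2-o(1)$, and K\"uhn, Osthus and Patel \cite{KOP16} reached $1-o(1)$ when all weights are 0 or 1.

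Much less is known for the QAP. Gutin and Yeo \cite{GY02} obtained ratio $1/(n(n-1))$ when $n$ is a prime power, and a weaker bound for other $n$. Barvinok and Stephen \cite{BSt03} proved inverse polynomial lower bounds on the proportion of permutations on a given side of the mean. Domination bounds for the QAP, comparable to those for its bipartite and bilinear relatives, are listed as an open problem in \cite{CP15,CSPB16}.

The standard method in this area is to find a solution that is no worse than the mean. For the QAP, this property alone cannot guarantee a ratio larger than $O(n^{-2})$. Indeed, let $f$ be $n^3$ times the indicator that $\pi$ fixes 1 and 2, plus the indicator that $\pi$ fixes 3 and 4. A permutation with $f=1$ beats the mean, although $f=0$ with probability $1-O(n^{-2})$.

On the discrete cube, questions of this kind are answered by pseudorandom generators for polynomial threshold functions. Bounded independence suffices for degree 1 \cite{DGJSV10} and degree 2 \cite{DKN10}, and Meka and Zuckerman \cite{MZ13} gave a generator with seed length $O_{d,\varepsilon}(\log n)$ for every degree $d$. Their analysis uses independence of the coordinates and hypercontractivity, and both fail on $S_n$. For example, the 4-norm of the indicator of $\{\pi(1)=1\}$ is $n^{1/4}$ times its 2-norm.

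\subsection{Results}\label{results}

Our first result gives a constant domination ratio for the QAP, and the constant may be as close to 1 as we wish.

\begin{theorem}\label{thqap}
For every $\varepsilon>0$ there is a deterministic polynomial-time algorithm that, given an instance $f$ of the QAP, finds a permutation $\pi^*$ with
$$\P\big(f(\pi)<f(\pi^*)\big)\le\varepsilon.$$
\end{theorem}

No assumption is made on the signs, sizes or symmetry of the weights. Theorem \ref{thqap} is a consequence of the following more general statement.

\begin{theorem}\label{thmain}
For every $d\ge1$ and $\varepsilon>0$ there is a deterministic algorithm that, given $n$, runs in time polynomial in $n$ and outputs a probability distribution $\Q$ on $S_n$, as a list of permutations with rational probabilities, with the following property. For every $f:S_n\to\R$ of degree at most $d$ and every $t\in\R$,
$$|\Q(f>t)-\P(f>t)|\le\varepsilon.$$
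\end{theorem}

By rounding the probabilities we obtain a generator with seed length $O_{d,\varepsilon}(\log n)$ for threshold functions on $S_n$. This extends the qualitative form of the Meka--Zuckerman theorem, since the indicators of the events $\pi(2i-1)<\pi(2i)$ are independent uniform bits, each of degree at most 2.

\begin{corollary}\label{cor}
Fix $d\ge1$ and $\varepsilon>0$. Given the rational coefficients of a function $f:S_n\to\R$ of degree at most $d$, we can deterministically and in polynomial time
\begin{itemize}
\item[(a)] find $\pi^*$ with $\P(f(\pi)<f(\pi^*))\le\varepsilon$;
\item[(b)] estimate $\P(f>t)$ to within $\varepsilon$, for any given rational $t$.
\end{itemize}
\end{corollary}

Part (a) covers assignment problems of any fixed order, and weighted ordering problems whose constraints have bounded arity. Part (b) gives deterministic estimates for the $p$-values of permutation tests such as Mantel's \cite{M67}, with no conditions on the data. In all these results the exponent in the running time depends on $d$ and $\varepsilon$, and it is very large.

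Our main tool comes from the work of Bollob\'as and Scott \cite{BS15} on intersections of hypergraphs. They perturb a random permutation by a random subset of a family of disjoint transpositions, which turns the intersection into a polynomial of bounded degree. They also show that iterated differences along transpositions measure the components of a weighting. Together these give lower bounds on fluctuations. We run the argument backwards: if a function has a good chance of being small, then its differences of top order are small, apart from a sparse set of exceptions (Lemma \ref{structure}). Conditioning on the exceptions lowers the degree. To control this conditioning we use another of their devices, namely that the average over a random subset is a polynomial in the density of the subset (Lemma \ref{maximal}).

Some other ingredients also have precedents. The transposition method was combined with polynomial Littlewood--Offord bounds by Kwan, Sudakov and Tran \cite{KST19} and by Jain, Kwan, Mubayi and Tran \cite{JKMT25}. Conditioning on a few influential coordinates is the basis of the regularity lemma for threshold functions on the cube \cite{DSTW14}. Hashing into independently sampled blocks is taken from \cite{MZ13}, and the use of characteristic functions follows Gopalan, Kane and Meka \cite{GKM18}.

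\section{Notation and tools}\label{tools}

Let $[n]=\{1,\dots,n\}$ and $(n)_r=n(n-1)\cdots(n-r+1)$. A {\em cell} is a pair $(i,j)\in[n]^2$, with {\em row} $i$ and {\em column} $j$. A {\em pattern} is a set of cells with distinct rows and distinct columns, and we identify $\pi\in S_n$ with the pattern $\{(i,\pi(i)):i\in[n]\}$. For a pattern $\alpha$, let $\one_\alpha$ be the indicator of $\{\alpha\subset\pi\}$, and let $p(\alpha)=\E\one_\alpha=1/(n)_{|\alpha|}$. A {\em $d$-counter} is a sum of functions $\one_\alpha$ with $|\alpha|\le d$, repetitions being allowed. The degree of a product is at most the sum of the degrees. We write $\|f\|_2^2=\E f^2$.

The set $S_\alpha=\{\pi:\alpha\subset\pi\}$ is identified with $S_{n-|\alpha|}$ by deleting the rows and columns of $\alpha$. Conditioning on $S_\alpha$ is shown by a subscript, as in $\P_\alpha$ and $\E_\alpha$. On $S_\alpha$, the function $\one_\beta$ is either 0 or $\one_{\beta\setminus\alpha}$. So restriction does not increase degree, and takes $d$-counters to $d$-counters.

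A random permutation is {\em $k$-wise uniform} if it contains each pattern $\alpha$ of size at most $k$ with probability $p(\alpha)$. Functions of degree at most $k$ then have the same expectations as under the uniform measure. The inverse permutation is also $k$-wise uniform, and conditioning on a pattern $\alpha$ with $|\alpha|\le k$ gives a $(k-|\alpha|)$-wise uniform element of $S_\alpha$.

A statement holds {\em for large $n$} if it holds once $n$ exceeds a bound depending only on the constants named in it. We write $C_d$, $C_{d,s}$ and so on for constants that depend only on their subscripts and may change from line to line.

We quote three known inequalities. Part (a) below follows from Bonami's inequality $\E F^4\le9^r(\E F^2)^2$ and the Paley--Zygmund inequality (see \cite[Chapter 9]{OD14}). Part (b) is due to Meka, Nguyen and Vu \cite[Theorem 1.6]{MNV16}; the earlier bound of Razborov and Viola \cite{RV13} would serve equally well.

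\begin{lemma}\label{cube}
Let $F$ be a multilinear polynomial of degree at most $r$ in independent uniform signs.
\begin{itemize}
\item[(a)] $\P(|F|\ge\|F\|_2/2)\ge9^{-r}/2$.
\item[(b)] If there are $R\ge2$ disjoint sets of $r$ variables whose monomials have coefficients of absolute value at least $1$, then
$$\P(|F|\le1/2)\le C_rR^{-1/(4r+1)}\sqrt{\log R}.$$
\end{itemize}
\end{lemma}

The third is the inequality of Carlen, Lieb and Loss \cite[Theorem 1.1]{CLL06}.

\begin{lemma}\label{perm}
For nonnegative reals $y_{ij}$ and uniformly random $\rho\in S_m$,
$$\E\prod_{i=1}^my_{i\rho(i)}\le\prod_{i=1}^m\Big(\frac1m\sum_{j=1}^my_{ij}^2\Big)^{1/2}.$$
\end{lemma}

We also need small $k$-wise uniform distributions. These are well known (see Alon and Lovett \cite{AL13}); the proof below uses the method of Koller and Megiddo \cite{KM94}.

\begin{lemma}\label{kwise}
For fixed $k$, a $k$-wise uniform distribution on $S_n$, with rational probabilities and at most $(n+1)^{2k}$ permutations in its support, can be constructed deterministically in polynomial time.
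\end{lemma}

\begin{proof}
For $t=0,\dots,n$ we construct nonnegative weights $\mu_t$ on the patterns with row set $[t]$, such that
$$\sum_\alpha\mu_t(\alpha)\E_\alpha\one_\beta=p(\beta)\qquad\mbox{whenever }|\beta|\le k.$$
For $t=0$ we give weight 1 to the empty pattern. Given $\mu_t$, sharing the weight of each pattern equally among its $n-t$ extensions gives a solution for $t+1$. Let $\mu_{t+1}$ be a basic feasible solution supported on these extensions, found by linear programming. There are at most $(n+1)^{2k}$ equations, so its support has at most this size. Its bit length is bounded by a polynomial that does not depend on $t$. Then $\mu_n$ is the required distribution.
\end{proof}

Finally, bounded uniformity controls the characteristic function of a statistic of degree 1. Write $e(x)=\exp(2\pi\sqrt{-1}\,x)$; this is the only place where $\pi$ denotes a number.

\begin{lemma}\label{linear}
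Let $\ell(\rho)=a_0+\sum_ia_{i\rho(i)}$ on $S_m$, where $\sum_{i,j}\min(a_{ij}^2,1)\le Mm$. If $\rho$ is uniform and $\rho'$ is $k$-wise uniform, then
$$|\E e(\ell(\rho))-\E e(\ell(\rho'))|\le C_M2^{-k}.$$
\end{lemma}

\begin{proof}
We may assume that $k$ is even. Reduce each $a_{ij}$ modulo 1 to lie in $[-1/2,1/2]$, and then subtract from each row its mean. This gives numbers $x_{ij}\in[-1,1]$ with zero row sums and $\sum x_{ij}^2\le Mm$. The function $X=\sum_ix_{i\rho(i)}$ differs from $\ell$ by a constant modulo 1. For an absolute constant $C$ we have $\exp(\pm28x)\le1\pm28x+Cx^2$ on $[-1,1]$, so Lemma \ref{perm} gives $\E\exp(\pm14X)\le\exp(CM/2)$.

Now $e(X)$ differs from its Taylor polynomial of degree $k-1$ by at most $(7X)^k/k!$. Both the polynomial and this bound have the same expectation under $\rho'$ as under $\rho$. The result follows, since $(7X)^k/k!\le2^{-k}\exp(14|X|)$.
\end{proof}

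\section{Functions of low degree}\label{arrays}

In this section we give a normal form for functions of bounded degree, and bound the effect of conditioning on a pattern.

Call a tuple $\bc=((i_1,j_1),\dots,(i_r,j_r))$ of cells {\em injective} if its rows are distinct and its columns are distinct; we also write $\bc$ for the resulting pattern. An {\em $r$-array} is a real function $a$ on the injective $r$-tuples. We set
$$F_a=\sum_\bc a(\bc)\one_\bc,\qquad\|a\|^2=\sum_\bc a(\bc)^2.$$
The array is {\em symmetric} if it is invariant under reordering the cells. It is {\em balanced} if its sum over any one of the $2r$ entries $i_t$, $j_t$, with the others held fixed, is zero. Summing the indicator $\one_\bc$ over one entry removes the corresponding cell, and so:
\begin{equation}\label{lower}
\mbox{if $a$ does not depend on one of the entries, then $F_a$ has degree less than $r$.}
\end{equation}

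A function $\kappa(\bc,\bc')$ of two injective tuples is {\em invariant} if it depends only on which of the equalities $i_t=i'_u$ and $j_t=j'_u$ hold.

\begin{lemma}\label{kernel}
Let $a$ be a balanced $r$-array and $a'$ a balanced $r'$-array, where $n\ge r+r'$. Let $\kappa$ be invariant, with $|\kappa|\le\kappa_0$. Then
$$\sum_{\bc,\bc'}a(\bc)a'(\bc')\kappa(\bc,\bc')$$
is zero if $r\ne r'$, and has absolute value at most $C_r\kappa_0\|a\|\|a'\|$ if $r=r'$.
\end{lemma}

\begin{proof}
The equalities between rows form a partial matching between $[r]$ and $[r']$, as do those between columns. By inclusion--exclusion, $\kappa$ is a linear combination of the functions
$$\one\big(i_t=i'_u\mbox{ for all }(t,u)\in M_1,\ j_t=j'_u\mbox{ for all }(t,u)\in M_2\big),$$
where $M_1$, $M_2$ are partial matchings, with coefficients at most $4^r\kappa_0$ in absolute value. If $M_1$ or $M_2$ leaves an entry of $\bc$ or $\bc'$ unmatched, then summing first over that entry gives 0. Otherwise $r=r'$, the condition defines a bijection $\bc\mapsto\bc'$, and we apply Cauchy--Schwarz.
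\end{proof}

The next result is a form of the Hoeffding decomposition.

\begin{lemma}\label{normal}
Fix $d\ge1$. The following hold for large $n$.
\begin{itemize}
\item[(a)] For every $r$-array $a$ with $1\le r\le d$, there is a balanced $r$-array $a^\circ$ such that $F_a-F_{a^\circ}$ has degree less than $r$ and $\|F_{a^\circ}\|_2^2\le C_dn^{-r}\|a\|^2$.
\item[(b)] Every $h$ of degree at most $d$ can be written as $\sum_{r=0}^dF_{a_r}$, where $a_r$ is a balanced $r$-array and $\sum_rn^{-r}\|a_r\|^2\le C_d\|h\|_2^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $a^\circ$ be the orthogonal projection of $a$ onto the balanced arrays. Their orthogonal complement is spanned by arrays that do not depend on some entry, so \eqref{lower} gives the first assertion. For the second, apply Lemma \ref{kernel} to $\kappa(\bc,\bc')=\E\one_\bc\one_{\bc'}\le1/(n)_r$, and use $\|a^\circ\|\le\|a\|$.

(b) The projection preserves symmetry. Applying (a) for $r=d,\dots,1$, we obtain a decomposition in which every $a_r$ is symmetric and balanced. By Lemma \ref{kernel}, the functions $F_{a_r}$ are orthogonal. For $r$-tuples, $\E\one_\bc\one_{\bc'}$ equals $1/(n)_r$ if $\bc'$ is a reordering of $\bc$, and is at most $1/(n)_{r+1}$ otherwise. Using symmetry for the pairs of the first kind, and Lemma \ref{kernel} for the rest, we get
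$$\|F_{a_r}\|_2^2=\big(r!+O_d(1/n)\big)\|a_r\|^2/(n)_r,$$
which completes the proof.
\end{proof}

A permutation contains a great many small patterns. Nevertheless, it is unlikely that any one of them has a large effect on the mean of a nonnegative function of low degree.

\begin{lemma}\label{maximal}
Fix $d,s\ge1$. For large $n$, every nonnegative $q$ of degree at most $d$ and every $M>0$ satisfy
$$\P\big(\E_\alpha q>M\mbox{ for some }\alpha\subset\pi\mbox{ with }|\alpha|\le s\big)\le C_{d,s}\,\E q/M.$$
\end{lemma}

\begin{proof}
Let $q_m(\pi)$ be the average of $\E_Aq$ over all subsets $A\subset\pi$ of size $m$. Then $\E q_m=\E q$. We claim that, for fixed $\pi$, the map $m\mapsto q_m(\pi)$ agrees with a polynomial of degree at most $d$ for $0\le m\le n-d$.

By linearity it is enough to consider $q=\one_\beta$, where $|\beta|=b\le d$. Let $b_1=|\beta\cap\pi|$. Let $W$ be the set of cells of $\pi$ that share a row or column with a cell of $\beta\setminus\pi$, and let $w=|W|$. Then $W$ is disjoint from $\beta$, and $b-b_1\le w\le2(b-b_1)$. If $A$ meets $W$ then $\E_A\one_\beta=0$. Otherwise $\E_A\one_\beta=1/(n-m)_{b-v}$, where $v=|A\cap\beta|$. Hence
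$$q_m(\pi)=\sum_{v=0}^{b_1}\binom{b_1}{v}\frac{(m)_v}{(n)_{w+b_1}}\cdot\frac{(n-m)_{w+b_1-v}}{(n-m)_{b-v}}.$$
The last fraction is a polynomial in $m$ of degree $w+b_1-b\le b-b_1$, which proves the claim.

Now let $\alpha\subset\pi$ with $|\alpha|\le s$, and let $P(m)$ be the average of $\E_Aq$ over the sets $A$ of size $m$ with $\alpha\subset A\subset\pi$. By the claim, applied in $S_\alpha$, this is a polynomial of degree at most $d$ for $|\alpha|\le m\le n-d$. Put $m_j=j\lfloor n/(2d+2)\rfloor$ for $1\le j\le d+1$. Since $q\ge0$, we have
$$0\le P(m_j)\le\frac{(n)_{|\alpha|}}{(m_j)_{|\alpha|}}\,q_{m_j}(\pi)\le C_{d,s}\,q_{m_j}(\pi).$$
The Lagrange coefficients for the nodes $m_j$, at the point $|\alpha|\in[0,m_1]$, are at most $(d+1)^d$ in absolute value. Therefore
$$\E_\alpha q=P(|\alpha|)\le C_{d,s}\sum_{j=1}^{d+1}q_{m_j}(\pi).$$
The right side does not depend on $\alpha$, so Markov's inequality finishes the proof.
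\end{proof}

\section{Structure from transpositions}\label{trans}

The following inverse theorem drives the proof of Theorem \ref{thmain}. It says that if $g$ has a good chance of being small, then its top-degree part has bounded norm, apart from terms that are activated by a bounded expected number of patterns.

\begin{lemma}\label{structure}
For every $r\ge1$ and $\eta>0$ there is $K$ such that the following holds for large $n$. Suppose that $g$ has degree at most $r$ and $\P(|g|\le1)\ge\eta$. Then there are a family $\cB$ of nonempty patterns of size at most $r$, with $\sum_{\beta\in\cB}p(\beta)\le K$, and a decomposition $g=g_1+h_1+g_2$, where
\begin{itemize}
\item $g_1$ has degree less than $r$;
\item $h_1$ has degree at most $r$, and $\|h_1\|_2\le K$;
\item $g_2$ is a linear combination of indicators of patterns of size $r$, each of which contains a member of $\cB$.
\end{itemize}
\end{lemma}

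We first introduce the differences that the proof uses. Choose a symmetric $r$-array $a$ such that $g-F_a$ has degree less than $r$, and extend it by zero to all $r$-tuples of cells. A {\em rectangle} is an element $x=(i,i',j,j')$ of $\cR=[n]^4$. Its {\em corners} are $(i,j)$ and $(i',j')$, with sign $+1$, and $(i,j')$ and $(i',j)$, with sign $-1$. For $x\in\cR^r$, let
$$\delta(x)=\sum_{c_1,\dots,c_r}{\rm sgn}(c_1)\cdots{\rm sgn}(c_r)\,a(c_1,\dots,c_r),$$
where $c_t$ runs over the four corners of $x_t$. This is the analogue, for general arrays, of the iterated differences that define the $W$-vector in \cite{BS15}. A tuple of $u$ rectangles is {\em proper} if its $2u$ rows are distinct and its $2u$ columns are distinct.

Given $\pi$ and disjoint transpositions $(i_ti_t')$ for $1\le t\le m$, set
$$X_t=(i_t,i_t',\pi(i_t),\pi(i_t')),\qquad\pi^z=\pi\circ\prod_{t:z_t=-1}(i_ti_t')\quad\mbox{for }z\in\{\pm1\}^m.$$

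\begin{proposition}\label{coeff}
The function $z\mapsto g(\pi^z)$ is a multilinear polynomial of degree at most $r$. For distinct $t_1,\dots,t_r$, the coefficient of $z_{t_1}\cdots z_{t_r}$ is $r!\,2^{-r}\delta(X_{t_1},\dots,X_{t_r})$.
\end{proposition}

\begin{proof}
If the cell $c$ is a corner of $X_t$, then $\one_c(\pi^z)=(1+{\rm sgn}(c)z_t)/2$. For every other cell, $\one_c(\pi^z)$ does not depend on $z$. So the monomial $z_{t_1}\cdots z_{t_r}$ arises only from terms of $F_a$ that use one corner of each of $X_{t_1},\dots,X_{t_r}$, in one of $r!$ orders.
\end{proof}

The sum of $\delta^2$ may be dominated by a few rectangles, so we truncate it, in the manner of balanced supersaturation arguments. Let $x$ be uniformly distributed on $\cR^r$, and for $U\subset[r]$ let $x_U=(x_t)_{t\in U}$. A function $\phi:\cR^r\to\R$ is {\em admissible} if $0\le\phi\le\delta^2$, if $\phi$ vanishes on tuples that are not proper, and if
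\begin{equation}\label{spread}
\phi_U(y):=n^{r-|U|}\,\E[\phi(x)\mid x_U=y]\le1
\end{equation}
for all nonempty $U\subset[r]$ and all $y\in\cR^U$. Its {\em mass} is $\mu=n^r\,\E\phi$.

\begin{lemma}\label{mass}
For every $r\ge1$ and $\eta>0$ there is $\mu_0$ such that, for large $n$, if $\P(|g|\le1)\ge\eta$ then every admissible function has mass at most $\mu_0$.
\end{lemma}

\begin{proof}
We take $b$ large in terms of $r$ and $\eta$, and then $\mu_0$ and $n$ large in terms of $b$, $r$ and $\eta$. Suppose that $\phi$ is admissible with mass $\mu>\mu_0$.

Let $l=\lfloor n/(2rb)\rfloor$ and $m=rbl$. Divide $[m]$ into $b$ {\em groups}, and each group into $r$ ordered {\em parts} of size $l$. A {\em transversal} of a group is a tuple $(t_1,\dots,t_r)$ with $t_u$ in its $u$th part. Choose $\pi$ and the sequence of distinct rows $i_1,i_1',\dots,i_m,i_m'$ uniformly and independently. Any $u\le2r$ of the rectangles $X_t$ then form a uniformly random proper tuple, and the proper tuples make up a proportion $1-O_r(1/n)$ of $\cR^u$.

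For $v\in[b]$, let $Y_v$ be the sum of $\phi(X_{t_1},\dots,X_{t_r})$ over the transversals of the $v$th group. Then
$$\nu:=\E Y_v\ge l^r\,\E\phi\ge(4rb)^{-r}\mu.$$
At most $l^{2r-|U|}$ ordered pairs of transversals agree in exactly the coordinates $U$. If $U\ne\emptyset$ then, by \eqref{spread}, each such pair contributes at most $(1+O_r(1/n))n^{|U|-r}\E\phi$ to $\E Y_v^2$. If $U=\emptyset$, it contributes at most $(1+O_r(1/n))(\E\phi)^2$. Thus
$$\E Y_v^2\le(1+O_r(1/n))(\nu^2+2^r\nu).$$
By Chebyshev's inequality, with probability at least $1-\eta/4$ we have $Y_v\ge\nu/2\ge4^{r+2}$ for every $v$. Fix $\pi$ and transpositions for which this holds.

Next choose $z\in\{\pm1\}^m$ uniformly, and let
$$A_v(z)=r!\,2^{-r}\sum\delta(X_{t_1},\dots,X_{t_r})z_{t_1}\cdots z_{t_r},$$
where the sum is over the transversals of the $v$th group. The variables $A_v$ are independent, and $\E A_v^2\ge4^{-r}Y_v\ge16$. By Lemma \ref{cube}(a), each has absolute value at least 2 with probability at least $9^{-r}/2$. As $b$ is large, with probability at least $1-\eta/4$ this happens for at least $9^{-r}b/4$ values of $v$. Fix such a $z$.

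Finally, choose an independent uniform sign for each of the $rb$ parts, and obtain $z'$ by multiplying each $z_t$ by the sign of its part. By Proposition \ref{coeff}, $g(\pi^{z'})$ is a polynomial of degree at most $r$ in these signs. The product of the $r$ signs of the $v$th group has coefficient $A_v(z)$. Applying Lemma \ref{cube}(b) to half of this polynomial, we see that $|g(\pi^{z'})|\le1$ with probability at most $\eta/4$, since $b$ is large.

Over the whole experiment, therefore, $|g(\pi^{z'})|\le1$ with probability at most $3\eta/4$. But $\pi^{z'}$ is uniformly distributed, so this is a contradiction.
\end{proof}

It remains to recover $g$ from its differences.

\begin{proof}[Proof of Lemma \ref{structure}]
The admissible functions form a compact set containing 0, so there is one, $\phi$, of maximum mass $\mu$. By Lemma \ref{mass}, $\mu\le\mu_0$. Call $y\in\cR^U$ {\em saturated} if equality holds in \eqref{spread}; such a tuple is necessarily proper. Call $x\in\cR^r$ {\em free} if it is proper and no $x_U$ is saturated. For each nonempty $U$,
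$$n^{|U|}\,\P(x_U\mbox{ is saturated})\le n^{|U|}\,\E\phi_U(x_U)=\mu.$$
If $x$ is free then $\phi(x)=\delta(x)^2$, as otherwise we could increase $\phi(x)$. It follows that
$$Z(x)=\sum_{U\ne\emptyset}n^{|U|}\one(x_U\mbox{ is saturated})+n^r\delta(x)^2\one(x\mbox{ is free})$$
has expectation at most $2^r\mu_0$.

Write $x=(\bc,\be)$, where $c_t=(i_t,j_t)$ and $e_t=(i_t',j_t')$. At least half of all tuples $\be$ are injective. So we can fix an injective $\be$ for which the average of $Z(\bc,\be)$ over all $n^{2r}$ tuples $\bc$ is at most $K_0=2^{r+1}\mu_0$.

Let $\cB$ consist of the single cells that share a row or column with $\be$, together with all patterns $\{c_t:t\in U\}$ for which $(\bc,\be)_U$ is saturated. The single cells contribute at most $2r$ to $\sum_{\beta\in\cB}p(\beta)$. Since $1/(n)_{|U|}\le2n^{-|U|}$, the other patterns contribute at most $2K_0$.

Define the $r$-array $a'(\bc)=\delta(\bc,\be)$. One term in the definition of $\delta$ is $a(\bc)$, and each of the others is independent of some entry of $\bc$. By \eqref{lower}, $g-F_{a'}$ has degree less than $r$. Let $a''$ agree with $a'$ on tuples that contain no member of $\cB$, and vanish elsewhere. If $a''(\bc)\ne0$ then $(\bc,\be)$ is free, and so $\|a''\|^2\le K_0n^r$. By Lemma \ref{normal}(a), there is $h_1$ of degree at most $r$ such that $\|h_1\|_2^2\le C_rK_0$ and $F_{a''}-h_1$ has degree less than $r$. We now take $g_2=F_{a'-a''}$ and $g_1=g-h_1-g_2$.
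\end{proof}

\section{The distribution}\label{dist}

Fix $k$ and $L$, and let $n\ge L$. Divide $[n]$ into intervals $B_1,\dots,B_L$, which we call {\em blocks}, whose sizes differ by at most 1. Let $Y=S(B_1)\times\cdots\times S(B_L)$ be the group of permutations that preserve every block.

The double coset $Y\sigma Y$ consists of the permutations that have the same matrix $m_{uv}=|\sigma(B_u)\cap B_v|$ as $\sigma$, and it has $\prod_u(|B_u|!)^2/\prod_{u,v}m_{uv}!$ elements. So there are at most $(n+1)^{L^2}$ double cosets, and in polynomial time we can list a representative of each, with its size. Now choose, independently,
\begin{itemize}
\item a representative $\sigma$, with probability $|Y\sigma Y|/n!$;
\item $k$-wise uniform permutations $\xi,\zeta\in S_n$;
\item for each $u\in[L]$, $k$-wise uniform permutations $\lambda_u,\rho_u\in S(B_u)$,
\end{itemize}
taking the $k$-wise uniform distributions from Lemma \ref{kwise}. Put $\lambda=\lambda_1\cdots\lambda_L$ and $\rho=\rho_1\cdots\rho_L$, and let $\Q=\Q_{n,k,L}$ be the distribution of
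\begin{equation}\label{gen}
\pi=\xi\lambda\sigma\rho\zeta.
\end{equation}
For fixed $k$ and $L$, this distribution can be listed in polynomial time. It is $k$-wise uniform, because $\xi$ is.

We show that $\Q$ works for functions of bounded norm, even after conditioning on a small pattern. The point of \eqref{gen} is that such a function is close to one that has degree 1 in each of the $2L$ {\em factors} $\lambda_u$, $\rho_u$.

\begin{lemma}\label{bounded}
For all $d\ge1$, $s\ge0$, $K\ge1$ and $0<\eta<1$, there are $k\ge s+2d$ and $L$ such that the following holds for large $n$. Let $|\alpha|\le s$. On $S_\alpha$, let $h$ have degree at most $d$ and let $N$ be a $d$-counter, with $\E_\alpha(h^2+N)\le K$. Then, for every $t\in\R$,
$$\Q_\alpha(h-N\ge t-1/2)\ge\P_\alpha(h-N\ge t)-\eta.$$
\end{lemma}

\begin{proof}
A {\em hybrid} is a version of the experiment \eqref{gen} in which some of the factors are replaced by uniformly random permutations of their blocks. If all are replaced, then $\lambda\sigma\rho$ is uniform, so $\pi$ is uniform and independent of $(\xi,\zeta)$. For $|\beta|\le k$, the function $\one_\beta(\pi)$ has degree at most $k$ in any one factor when everything else is fixed. Hence in every hybrid $\pi$ is $k$-wise uniform given $(\xi,\zeta)$.

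From now on we condition every hybrid on $\alpha\subset\pi$. By the last remark, this does not change the distribution of $(\xi,\zeta)$, and given $(\xi,\zeta)$ the permutation $\pi$ is $2d$-wise uniform in $S_\alpha$.

Say that a pattern is {\em split} if $\zeta$ maps its rows into distinct blocks and $\xi^{-1}$ maps its columns into distinct blocks. Two given rows, or two given columns, are sent to the same block with probability at most $1/L$. So a pattern of size at most $d$ fails to be split with probability at most $d^2/L$. Write $h=\sum_rF_{a_r}$ on $S_\alpha$ as in Lemma \ref{normal}(b). Obtain $h^*$, $F_{a_r}^*$ and $N^*$ by keeping only the terms whose patterns are split, and set $q=h-N$ and $q^*=h^*-N^*$.

In every hybrid, $\E(N-N^*)\le d^2K/L$. Also
$$\E(F_{a_r}-F^*_{a_r})^2=\sum_{\bc,\bc'}a_r(\bc)a_r(\bc')\,\P(\mbox{neither $\bc$ nor $\bc'$ is split})\,\E_\alpha\one_\bc\one_{\bc'}.$$
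As $\xi$ and $\zeta$ are $2d$-wise uniform, the product of the last two terms is an invariant function of $(\bc,\bc')$, and it is at most $C_dn^{-r}/L$. Lemmas \ref{kernel} and \ref{normal}(b) now give $\E(h-h^*)^2\le C_dK/L$. We can therefore fix $L$, depending only on $d$, $K$ and $\eta$, so that in every hybrid
\begin{equation}\label{close}
\P(|q-q^*|>1/6)\le\eta/4\qquad\mbox{and}\qquad\E\big((h^*)^2+N^*\big)\le C_dK.
\end{equation}

We next claim that, for any $\Omega\ge1$ and $\tau>0$, we can choose $k$ so that $\E e(\omega q^*)$ differs by at most $\tau$ between any two hybrids, whenever $|\omega|\le\Omega$. It is enough to prove this, with $\tau/(2L)$ in place of $\tau$, for two hybrids that differ in a single factor. Suppose that this factor is $\rho_u$; the argument for $\lambda_u$ is the same, with columns in place of rows.

Fix all the random choices other than $\rho_u$. A cell $(i,j)$ lies in $\pi$ if and only if
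$$\rho(\zeta(i))=(\xi\lambda\sigma)^{-1}(j),$$
and this involves $\rho_u$ only when $\zeta(i)\in B_u$. This has two consequences. First, the event $\alpha\subset\pi$ is either impossible, or says that $\rho_u$ contains a certain pattern of size at most $s$. It has the same probability in both hybrids, so the other choices have the same conditional distribution in both. Given these choices, $\rho_u$ is uniform in one hybrid, and $(k-s)$-wise uniform in the other, on a copy of $S_m$ with $m\ge\lfloor n/L\rfloor-s$. Second, as functions on this copy of $S_m$, $h^*$ has degree at most 1 and $N^*$ is a 1-counter.

By \eqref{close} and Markov's inequality, there is $M_1=M_1(d,K,L,\tau)$ such that, outside a set of the other choices of probability at most $\tau/(8L)$, the uniform average of $(h^*)^2+N^*$ over $S_m$ is at most $M_1$. In this case, up to additive constants,
$$h^*=\sum_ca_c\one_c,\qquad N^*=\sum_cb_c\one_c,$$
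where $c$ runs over cells, $\sum a_c^2\le CM_1m$ by Lemma \ref{normal}(b), $b_c\ge0$ and $\sum b_c\le M_1m$. Thus
$$\sum_c\min\big(\omega^2(a_c-b_c)^2,1\big)\le\sum_c\big(2\Omega^2a_c^2+2\Omega b_c\big)\le C'\Omega^2M_1m,$$
where $C$ and $C'$ are absolute constants. By Lemma \ref{linear}, the two conditional expectations of $e(\omega q^*)$ differ by at most $\tau/(4L)$, if $k$ is large enough. The exceptional choices contribute at most another $\tau/(4L)$, and the claim follows.

Finally, \eqref{close} gives $M=M(d,K,\eta)$ with $\P(|q^*|>M)\le\eta/4$ in every hybrid. Let $J=[t-1/6,\infty)\cap[-M,M]$, and let $\chi(x)=\max(0,1-6\,{\rm dist}(x,J))$, with $\chi=0$ if $J$ is empty. Then $\chi(x)=\int\hat\chi(\omega)e(\omega x)\,d\omega$, where $|\hat\chi(\omega)|\le\min(2M+1,\omega^{-2})$. By the claim, $\E\chi(q^*)$ differs between any two hybrids by at most
$$2\Omega(2M+1)\tau+4/\Omega.$$
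Choose $\Omega$, and then $\tau$, so that this is at most $\eta/4$. By \eqref{close}, in the fully uniform hybrid $\E\chi(q^*)\ge\P_\alpha(q\ge t)-\eta/2$, while in the original experiment $\E\chi(q^*)\le\Q_\alpha(q\ge t-1/2)+\eta/4$. Combining the three estimates proves the lemma.
\end{proof}

\section{Proof of Theorems \ref{thqap} and \ref{thmain}}\label{proofs}

We now remove the assumption of bounded norm, one degree at a time. In the following statement $g$ is the part of the function over which we have no control yet, $h$ is the part that is small on the current scale $\theta$, and $N$ counts the patterns that must be avoided.

\begin{proposition}\label{induct}
For all $d\ge1$, $0\le r\le d$, $s\ge0$, $K\ge1$ and $0<\eta<1$, there are $k\ge s+2d$ and $L$ such that the following holds for large $n$. Let $|\alpha|\le s$ and $\theta>0$. On $S_\alpha$, let $g$ have degree at most $r$, let $h$ have degree at most $d$, and let $N$ be a $d$-counter, with $\E_\alpha(h^2/\theta^2+N)\le K$. Then
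$$\Q_\alpha(g+h>0,\ N=0)\ge\P_\alpha(g+h\ge\theta,\ N=0)-\eta.$$
\end{proposition}

\begin{proof}
We use induction on $r$. We work in $S_\alpha$ throughout and drop the subscript $\alpha$. Thus patterns use only the remaining rows and columns, and $p(\cdot)$ refers to $S_{n-|\alpha|}$.

Suppose that $r=0$, so that $g$ is constant. By rescaling, we may take $\theta=1$. Let $T=\lceil\sqrt{3K/\eta}\,\rceil$. Since $k\ge s+2d$, Chebyshev's inequality shows that $|h|>T$ with probability at most $\eta/3$ under both $\P$ and $\Q$. Put $t=\max(1-g,-T)$ and $N'=(2T+1)N$. Applying Lemma \ref{bounded} with constants $(2T+1)K$ and $\eta/3$, we obtain
\begin{align*}
\Q(h-N'\ge t-1/2)&\ge\P(h\ge t,\ N=0)-\eta/3\\
&\ge\P(g+h\ge1,\ N=0)-2\eta/3.
\end{align*}
If $h-N'\ge t-1/2$ and $h\le T$, then $N'\le2T+1/2$, so $N=0$ and $g+h\ge1/2$. This settles the case $r=0$.

Now let $r\ge1$, and set $\eta_0=\eta/5$ and $A=2\sqrt{K/\eta_0}$. Our first task is to choose a new scale. Let $t$ be the least real number with
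$$t\ge A\theta\qquad\mbox{and}\qquad\P(|g|\le t)\ge\eta_0.$$
If $t=A\theta$, let $\theta'=\theta$. Otherwise let $\theta'=t/2$. In the second case $\P(|g|<t)\le\eta_0$ and $\P(|h|>t/2)\le4K/A^2=\eta_0$, and outside these two events $|g+h|\ge\theta'$. So in both cases $\theta\le\theta'$, $t\le A\theta'$, and
\begin{equation}\label{scale}
\P(g+h\ge\theta',\ N=0)\ge\P(g+h\ge\theta,\ N=0)-2\eta_0.
\end{equation}

Apply Lemma \ref{structure} to $g/t$. We obtain $K_1=K_1(r,\eta_0)$, a family $\cB$, and a decomposition $g=g_1+h_1+g_2$ with $\|h_1\|_2\le K_1t$, such that $N_1=\sum_{\beta\in\cB}\one_\beta$ has mean at most $K_1$. Let $h'=h+h_1$ and
$$q=(h'/\theta')^2+N+N_1.$$
Then $q$ is nonnegative, has degree at most $2d$, and has mean at most $2K+2A^2K_1^2+K_1$. Put $m=\lceil K_1/\eta_0\rceil$. By Lemma \ref{maximal}, there is $M\ge1$, depending only on $d$, $r$, $K$ and $\eta$, such that with probability at least $1-\eta_0$ every $\gamma\subset\pi$ with $|\gamma|\le dm$ satisfies $\E_\gamma q\le M$.

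Call a pattern $\gamma$ {\em moderate} if $\E_{\gamma'}q\le M$ for every $\gamma'\subset\gamma$. Let $\Gamma$ be the set of moderate patterns that are unions of at most $m$ members of $\cB$; the empty union is allowed. If $\gamma$ is moderate, then
$$\sum_{\beta\in\cB}\P(\gamma\cup\beta\subset\pi)=p(\gamma)\,\E_\gamma N_1\le Mp(\gamma).$$
Building each member of $\Gamma$ by adding one member of $\cB$ at a time, we deduce that
\begin{equation}\label{total}
\sum_{\gamma\in\Gamma}p(\gamma)\le1+M+\dots+M^m\le(M+1)^m.
\end{equation}

For $\gamma\in\Gamma$, define
$$N_\gamma=N+\sum_{\beta\in\cB,\ \beta\not\subset\gamma}\one_\beta,\qquad E_\gamma=\{\pi:\gamma\subset\pi,\ N_\gamma(\pi)=0\}.$$
Thus $\pi\in E_\gamma$ exactly when $N(\pi)=0$ and $\gamma$ is the union of all the members of $\cB$ contained in $\pi$. In particular, the events $E_\gamma$ are disjoint. By the choice of $M$, and since $\P(N_1>m)\le\eta_0$, they cover all of $\{N=0\}$ except for a set of uniform measure at most $2\eta_0$.

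Let $g_\gamma$ be the sum of $g_1$ and those terms of $g_2$ whose patterns share a cell with $\gamma$. On $S_\gamma$, the function $g_\gamma$ has degree less than $r$. The pattern of any other term of $g_2$ contains a member of $\cB$ that is not contained in $\gamma$, so that term vanishes on $E_\gamma$. Hence
$$g+h=g_\gamma+h'\qquad\mbox{on }E_\gamma.$$
Moreover, $\E_\gamma((h'/\theta')^2+N_\gamma)\le\E_\gamma q\le M$.

Take the values of $k$ and $L$ given by the inductive hypothesis for
$$r-1,\qquad s+dm,\qquad M,\qquad\eta_1=\eta_0/(M+1)^m$$
in place of $r$, $s$, $K$, $\eta$. As $k\ge s+dm$, each $\gamma\in\Gamma$ is contained in $\pi$ with probability $p(\gamma)$ under $\Q$. Using \eqref{total}, we get
\begin{align*}
\Q(g+h>0,\ N=0)
&\ge\sum_{\gamma\in\Gamma}p(\gamma)\,\Q_\gamma(g_\gamma+h'>0,\ N_\gamma=0)\\
&\ge\sum_{\gamma\in\Gamma}p(\gamma)\big(\P_\gamma(g_\gamma+h'\ge\theta',\ N_\gamma=0)-\eta_1\big)\\
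&\ge\P(g+h\ge\theta',\ N=0)-3\eta_0.
\end{align*}
Together with \eqref{scale}, this completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
We may assume that $\varepsilon<1$. Let $k$ and $L$ be given by Proposition \ref{induct} with $r=d$, $s=0$, $K=1$ and $\eta=\varepsilon$. For the boundedly many $n$ that are not large, we output the uniform distribution. Otherwise we output $\Q_{n,k,L}$.

Let $g$ have degree at most $d$. Since $S_n$ is finite, there is $\theta>0$ such that $\{g>0\}=\{g\ge\theta\}$. The proposition, with $h=N=0$, gives
$$\Q(g>0)\ge\P(g>0)-\varepsilon.$$
Taking $g=f-t$ gives one half of the theorem. For the other, take $g=t'-f$, where $t'>t$ is so close to $t$ that $\{f<t'\}=\{f\le t\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor} and Theorem \ref{thqap}]
Construct $\Q$ as in Theorem \ref{thmain}, and evaluate $f$ on its support. For (b), we output $\Q(f>t)$. For (a), let $\pi^*$ minimize $f$ on the support. Then $\Q(-f>-f(\pi^*))=0$, and so $\P(f(\pi)<f(\pi^*))\le\varepsilon$. Theorem \ref{thqap} is the case $d=2$ of (a).
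\end{proof}

\section{Further questions}\label{conc}

Our results are qualitative, and they leave several natural problems open.

\begin{itemize}
\item Does the QAP have a single deterministic polynomial-time algorithm with domination ratio $1-o(1)$? This would follow from a version of Theorem \ref{thqap} with running time $C(\varepsilon)n^{O(1)}$, for a computable function $C$. Our proof does not give this, as $k$ and $L$ grow when $\varepsilon$ shrinks.
\item Is it enough, in Theorem \ref{thmain}, to take an arbitrary $k$-wise uniform distribution with $k=k(d,\varepsilon)$? The product structure of \eqref{gen} is used only in Lemma \ref{bounded}, so it would suffice to prove that lemma for such distributions.
\item How small can the support of $\Q$ be in an explicit construction? The constants in our proof grow at least exponentially at each step of the induction, because of \eqref{total}. Is $n^{O(d)}$ times a power of $1/\varepsilon$ possible?
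\item What happens for other combinatorial spaces, such as regular graphs or Latin squares? Switchings could play the part of transpositions in Section \ref{trans}, but we do not see a substitute for the double cosets of Section \ref{dist}.
\end{itemize}

\end{document}
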